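\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}
\def\dd{{\rm d}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\px{\partial_x}
\def\py{\partial_y}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\centerline{\Large\bf Lie--Hamilton systems on the plane:}
\vskip 0.25cm
\centerline{\Large\bf a direct proof of the local classification}
\vskip 0.5cm
\centerline{Claude. Autonomous unpublished manuscript}
\vskip 0.6cm

\begin{abstract}
Ballesteros, Blasco, Herranz, de Lucas and Sard\'on showed that the finite-dimensional real Lie algebras of Hamiltonian vector fields on the plane fall, around generic points, into twelve classes, and they found the corresponding Lie--Hamilton algebras. Their proof examines the 28 classes of Lie algebras of planar vector fields due to Lie and to Gonz\'alez-L\'opez, Kamran and Olver. We give a short proof that assumes no classification of vector fields. If a transitive algebra has a non-zero abelian ideal, the Hamiltonian functions of an ideal lead to canonical coordinates in which the normal form can be read off. If it has none, it is three-dimensional and its momentum map gives the normal form. The proof works for smooth vector fields at every generic point.
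\end{abstract}

\noindent{\bf MSC:} 34A26 (Primary), 17B66, 53D20 (Secondary)

\section{Introduction}

A {\it Lie system} is a non-autonomous system of first-order differential equations whose right-hand sides, regarded as vector fields, generate a finite-dimensional Lie algebra. When these vector fields are Hamiltonian for some Poisson bivector, one speaks of a {\it Lie--Hamilton system} \cite{CLS}. The Hamiltonian functions then generate a second finite-dimensional algebra, a {\it Lie--Hamilton algebra}, which is used to construct constants of motion and superposition rules \cite{BHLS}.

On the plane, both kinds of algebra were classified locally by Ballesteros, Blasco, Herranz, de Lucas and Sard\'on \cite{BBHLS}. Their result is Table \ref{table} below. They start from the list of all finite-dimensional Lie algebras of planar vector fields, found by Lie \cite{Lie} and completed in the real analytic case by Gonz\'alez-L\'opez, Kamran and Olver \cite{GKO}, and they test each of its 28 classes for an invariant area form. Most of the difficulty thus lies in the list, although most of its entries are then discarded.

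Azad, Biswas and their collaborators have since given shorter proofs of Lie's list, treating the solvable, the semisimple and the remaining algebras in separate papers (see \cite{ABMS,ABFM} and the survey \cite{ABS}). Lange and de Lucas \cite{LL} built geometric models of the transitive Hamiltonian classes, taking the classification as known. The analytic Hamiltonian case was also the subject of a seminar by de Lucas \cite{dL}; we know only its outline and make no comparison with it. The published proofs known to us all pass through the general list.

Here we use the symplectic form $\omega$ from the start, and the general list is never needed. The main tool is that $\omega(X,Y)$ is a Hamiltonian function of $-[X,Y]$, while in two dimensions $\omega(X,Y)$ vanishes exactly where $X$ and $Y$ are proportional. An algebra of rank one is then immediately in normal form. For an algebra of rank two there are three possibilities:
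\begin{itemize}
\item it has an ideal of rank one, and its Hamiltonian functions are of the form $a(x)y+b(x)$;
\item it has an abelian ideal of rank two, and its Hamiltonian functions have degree at most two;
\item it is semisimple, and it acts on a quadric in $\R^3$.
\end{itemize}
Besides calculus and linear algebra, we only use textbook facts on semisimple Lie algebras, stated in Section \ref{prel}.

Several ingredients have precedents. Studying an algebra of vector fields through an abelian ideal, and using roots to restrict the semisimple case, are classical ideas that also appear in \cite{ABMS,ABFM,ABS}. The functions $a(x)y+b(x)$ have, up to sign, the brackets of first-order differential operators on the line, so Proposition \ref{ideal1} parallels part of Miller's classification of those \cite{Mi,KO}. Lemma \ref{three} has a known analogue for the Weyl algebra \cite{RST}. The momentum map argument is that of Kirillov, Kostant and Souriau (see \cite{Chu}); the quadrics appear as models in \cite{LL}, and a Casimir invariant separates the three $\mathfrak{sl}(2)$ classes in \cite{BHLS}. Lemma \ref{symp}, Lemma \ref{rank}(c) and Proposition \ref{LH} correspond to results of \cite{BBHLS} and are proved again here. What we contribute is the short route to the whole classification.

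Section \ref{prel} fixes the notation. Section \ref{minimal} contains three lemmas on Lie algebras of Hamiltonian vector fields, and Section \ref{LHalg} deals with their Hamiltonian functions. The classification, Theorem \ref{main}, is stated and proved in Section \ref{class}. Section \ref{appl} gives an application and Section \ref{disc} some final comments.

\section{Preliminaries}\label{prel}

All objects are smooth and, unless otherwise stated, real. Angle brackets denote linear spans.

\begin{definition}
The {\it rank} at $q$ of a linear space $A$ of vector fields is $\dim\{Y(q)\mid Y\in A\}$. A point is {\it generic} for $A$ if the rank is constant near it. Two Lie algebras of vector fields are {\it locally diffeomorphic} around $p$ and $p'$ if a local diffeomorphism sending $p$ to $p'$ maps the germs of the first onto the germs of the second.
\end{definition}

\begin{definition}
The {\it minimal Lie algebra} $V^X$ of a $t$-dependent vector field $X$ is the Lie algebra generated by the vector fields $X_t$, $t\in\R$. We call $X$ a {\it Lie--Hamilton system} if $V^X$ is finite-dimensional and consists of Hamiltonian vector fields for a Poisson bivector. A {\it Lie--Hamilton algebra} of $X$ is the Lie algebra generated, under the Poisson bracket, by a smooth family $h_t$ of Hamiltonian functions of the $X_t$.
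\end{definition}

Throughout, $V$ is a finite-dimensional Lie algebra of Hamiltonian vector fields on the plane and $p$ is a generic point of $V$. We work on a contractible open neighbourhood $U$ of $p$ on which the rank of $V$ is constant, and we write $V$ for $V|_U$. Since $\dim V<\infty$, we can take $U$ so small that shrinking it further does not change this Lie algebra. We shrink $U$ without comment, and we leave aside the trivial case $V=0$.

For a symplectic form $\omega$ on $U$ we put $\iota_{X_h}\omega=\dd h$ and $\{f,g\}=\omega(X_f,X_g)$. Then $[X_f,X_g]=-X_{\{f,g\}}$. In other words, for Hamiltonian vector fields $X$ and $Y$,
\begin{equation}\label{key}
\omega(X,Y)\ \text{ is a Hamiltonian function of }\ -[X,Y].
\end{equation}
In two dimensions $\dd f\wedge\dd g=\{f,g\}\,\omega$. So any two functions with $\{x,y\}=1$ are local coordinates, in which
$$
\omega=\dd x\wedge\dd y,\qquad X_h=h_y\px-h_x\py,\qquad \{f,g\}=f_xg_y-f_yg_x .
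$$

A Lie algebra is {\it semisimple} if it has no non-zero abelian ideal. Its Killing form is then non-degenerate and its complexification is semisimple. We need two further standard facts.
\begin{itemize}
\item[(S1)] Let $\mathfrak t$ be a Cartan subalgebra of a non-zero complex semisimple Lie algebra, and let $\alpha$ be a root. The root spaces of $\pm\alpha$ generate a subalgebra $\mathfrak s\simeq\mathfrak{sl}(2,\C)$, which commutes with $\ker\alpha\subset\mathfrak t$. If $\dim\mathfrak t=1$, then $\mathfrak s$ is the whole algebra \cite[\S 8]{Hu}.
\item[(S2)] A three-dimensional real semisimple Lie algebra is isomorphic to $\mathfrak{so}(3)$ or to $\mathfrak{sl}(2)=\mathfrak{sl}(2,\R)$.
\end{itemize}

\section{Lie algebras of Hamiltonian vector fields on the plane}\label{minimal}

\begin{lemma}\label{symp}
Near $p$, the Poisson bivector comes from a symplectic form $\omega$.
\end{lemma}
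\begin{proof}
Some Hamiltonian vector field is non-zero at $p$, so the bivector is non-zero at $p$. On a surface this makes it non-degenerate near $p$.
\end{proof}

\begin{lemma}\label{rank}
Suppose that $V$ has rank two. Then:
\begin{itemize}
\item[\rm(a)] every ideal of $V$ has constant rank on $U$;
\item[\rm(b)] an element of $V$ that vanishes on a non-empty open set is zero;
\item[\rm(c)] the symplectic forms preserved by $V$ are constant multiples of $\omega$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $Y_1,\dots,Y_k$ be a basis of an ideal. Let $X\in V$ have flow $\phi_t$, and write $[X,Y_i]=\sum_jc_{ij}Y_j$. The vectors $v_i(t)=(\phi_t^*Y_i)(q)\in T_qU$ satisfy $\dot v_i=\sum_jc_{ij}v_j$, so their span does not depend on $t$. Hence the rank of the ideal is constant along the flows of $V$. Composing the flows of two fields that are independent at $q$, we reach every point near $q$. This proves (a).

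The elements vanishing on a given open set form an ideal of rank zero there, so (b) follows from (a). For (c), the ratio of two invariant symplectic forms is annihilated by $V$ and is therefore constant.
\end{proof}

\begin{lemma}\label{three}
If $V$ has rank two and is semisimple, then $\dim V=3$.
\end{lemma}
\begin{proof}
Regard $V\otimes\C$ as an algebra of complex vector fields on $U$, and extend $\omega$ bilinearly. Take $\mathfrak t$ and $\mathfrak s$ as in (S1). If $\dim\mathfrak t>1$, some non-zero $T\in\mathfrak t$ commutes with $\mathfrak s$. For $X,Y\in\mathfrak s$, the field $T$ preserves $X$, $Y$ and $\omega$, so \eqref{key} gives
$$
\omega([X,Y],T)=-T\big(\omega(X,Y)\big)=0 .
$$
Since $\mathfrak s=[\mathfrak s,\mathfrak s]$, all elements of $\mathfrak s$ are pointwise proportional to $T$ on the open set $W=\{T\neq0\}$. Thus $\omega(X,Y)=0$ on $W$, and $[X,Y]=0$ on $W$ by \eqref{key}. So $\mathfrak s$ vanishes on $W$. This contradicts Lemma \ref{rank}(b), applied to real and imaginary parts. Hence $\dim\mathfrak t=1$ and $V\otimes\C=\mathfrak s$.
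\end{proof}

\section{Lie--Hamilton algebras}\label{LHalg}

Consider the Lie algebra of all Hamiltonian functions of elements of $V$,
$$
H=\{h\in C^\infty(U)\mid X_h\in V\}.
$$
The map $h\mapsto-X_h$ is a homomorphism of $H$ onto $V$, whose kernel is the central line $\langle1\rangle$.

\begin{proposition}\label{LH}
Let $X$ be a system on $U$ with $V^X=V$. Its Lie--Hamilton algebras relative to $\omega$ are $H$ and the subalgebras of $H$ complementary to $\langle1\rangle$. Such a complement exists if and only if $1\notin\{H,H\}$. In that case it is isomorphic to $V$, and $H\simeq V\oplus\R$.
\end{proposition}
\begin{proof}
A Lie--Hamilton algebra is a subalgebra of $H$ that maps onto $V$, so it is $H$ or a complement of $\langle1\rangle$. A complement maps isomorphically onto $V$, and it is obtained by choosing every $h_t$ in it.

To obtain $H$, write $X_t=\sum_ib_i(t)X_{h_i}$ in a basis of $V$ and take $h_t=b_0(t)+\sum_ib_i(t)h_i$, where $b_0$ is not a linear combination of the other $b_i$. Then some linear combination of the $h_t$ equals $1$, so they generate $H$.

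Finally, as $1$ is central, a linear complement of $\langle1\rangle$ is a subalgebra exactly when it contains $\{H,H\}$. The remaining claims follow.
\end{proof}

\section{Local classification of Lie--Hamilton systems on the plane}\label{class}

\begin{table}[t]
\caption{\small The twelve classes of \cite{BBHLS}, with $\omega=f\,\dd x\wedge\dd y$. The domain of each class is the set where $f$ is defined. Here $\rho=1+x^2+y^2$, $r\geq1$ and $j=1,\dots,r$, and $f(x)$, $f(y)$ are arbitrary non-vanishing functions. The functions $1,\xi_1,\dots,\xi_r$ are linearly independent near the base point. The $\eta_j$ form a basis of a space $E$ of functions of $x$ stable under $\dd/\dd x$, that is, of the solutions of a linear homogeneous equation with constant coefficients. We write $\overline V$ for the non-trivial central extension of $V$ spanned by $1$ and the $h_i$.}
\label{table}
\medskip
\centering\footnotesize
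\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lllll}
\hline
\# & $V$ & Basis $X_i$ (first line), Hamiltonian functions $h_i$ (second line) & $f$ & Lie--Hamilton\\
 & & & & algebras\\
\hline
P$_1$ & $\mathfrak{iso}(2)$ & $\px,\ \py,\ y\px-x\py$ & $1$ & $\overline V$\\
 & & $y,\ -x,\ (x^2+y^2)/2$\\[3pt]
P$_2$ & $\mathfrak{sl}(2)$ & $\px,\ x\px+y\py,\ (x^2-y^2)\px+2xy\py$ & $y^{-2}$ & $V,\ V\oplus\R$\\
 & & $-1/y,\ -x/y,\ -(x^2+y^2)/y$\\[3pt]
P$_3$ & $\mathfrak{so}(3)$ & $y\px-x\py,\ (\rho-2y^2)\px+2xy\py,\ 2xy\px+(\rho-2x^2)\py$ & $\rho^{-2}$ & $V,\ V\oplus\R$\\
 & & $-1/(2\rho),\ y/\rho,\ -x/\rho$\\[3pt]
P$_5$ & $\mathfrak{sl}(2)\ltimes\R^2$ & $\px,\ \py,\ x\px-y\py,\ y\px,\ x\py$ & $1$ & $\overline V$\\
 & & $y,\ -x,\ xy,\ y^2/2,\ -x^2/2$\\
\hline
I$_1$ & $\R$ & $\px$ & $f(y)$ & $V,\ V\oplus\R$\\
 & & $\int f\,\dd y$\\[3pt]
I$_4$ & $\mathfrak{sl}(2)$ & $\px+\py,\ x\px+y\py,\ x^2\px+y^2\py$ & $(x-y)^{-2}$ & $V,\ V\oplus\R$\\
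 & & $1/(x-y),\ (x+y)/(2x-2y),\ xy/(x-y)$\\[3pt]
I$_5$ & $\mathfrak{sl}(2)$ & $\px,\ 2x\px+y\py,\ x^2\px+xy\py$ & $y^{-3}$ & $V,\ V\oplus\R$\\
 & & $-1/(2y^2),\ -x/y^2,\ -x^2/(2y^2)$\\[3pt]
I$_8$ & $\mathfrak{iso}(1,1)$ & $\px,\ \py,\ x\px-y\py$ & $1$ & $\overline V$\\
 & & $y,\ -x,\ xy$\\[3pt]
I$_{12}$ & $\R^{r+1}$ & $\py,\ \xi_j(x)\py$ & $f(x)$ & $V,\ V\oplus\R$\\
 & & $-\int f\,\dd x,\ -\int f\xi_j\,\dd x$\\[3pt]
I$_{14A}$ & $\R\ltimes\R^r$ & $\px,\ \eta_j(x)\py$, \quad with $1\notin E$ & $1$ & $V,\ V\oplus\R$\\
 & & $y,\ -\int\eta_j\,\dd x$\\[3pt]
I$_{14B}$ & $\R\ltimes\R^r$ & $\px,\ \eta_j(x)\py$, \quad with $1\in E$ & $1$ & $\overline V$\\
 & & $y,\ -\int\eta_j\,\dd x$\\[3pt]
I$_{16}$ & $\mathfrak h_2\ltimes\R^{r+1}$ & $\px,\ \py,\ x\px-y\py,\ x^j\py$ & $1$ & $\overline V$\\
 & & $y,\ -x,\ xy,\ -x^{j+1}/(j+1)$\\
\hline
\end{tabular}
\end{table}

\begin{theorem}\label{main}
Let $V$ be a finite-dimensional real Lie algebra of Hamiltonian vector fields on the plane relative to a Poisson bivector. Let $p$ be a generic point of $V$ at which its rank is not zero.
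\begin{itemize}
\item[\rm1)] Around $p$, the algebra $V$ is locally diffeomorphic to a member of exactly one of the twelve classes of Table \ref{table}.
\item[\rm2)] Conversely, each algebra of the table is Hamiltonian on its domain, with the forms and functions listed. Locally, and up to a constant factor, it preserves no other symplectic forms.
\item[\rm3)] Around $p$, the Lie--Hamilton algebras of any system with minimal Lie algebra $V$ are, up to isomorphism, exactly those of the last column.
\end{itemize}
\end{theorem}

The identities $\iota_{X_i}\omega=\dd h_i$ in the table are checked by differentiation, so all its algebras are Hamiltonian. We now derive the normal forms, using the symplectic form of Lemma \ref{symp}.

\subsection{Rank one: I$_1$ and I$_{12}$}\label{rk1}

Choose coordinates in which an element of $V$ is $\py$, and write $\omega=f\,\dd x\wedge\dd y$. Every element of $V$ has the form $\xi\py$, and $\iota_{\xi\py}\omega=-\xi f\,\dd x$ is closed. So $\xi f$ depends only on $x$. Taking $\xi=1$ gives $f=f(x)$, and then $\xi=\xi(x)$ in general. This is I$_{12}$ if $\dim V>1$. If $\dim V=1$, it is I$_1$ after exchanging $x$ and $y$.

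\medskip

From now on $V$ has rank two. By Lemma \ref{rank}(a), a non-zero ideal has rank one throughout $U$ or rank two throughout $U$. The next three propositions therefore cover all cases.

\subsection{An ideal of rank one: I$_8$, I$_{14A}$, I$_{14B}$ and I$_{16}$}

\begin{proposition}\label{ideal1}
If $V$ has an ideal $A$ of rank one, then it is locally diffeomorphic to a member of {\rm I}$_8$, {\rm I}$_{14A}$, {\rm I}$_{14B}$ or {\rm I}$_{16}$.
\end{proposition}
\begin{proof}
Take $X_u\in A$ non-zero at $p$. Take $X_y\in V$ independent of $X_u$ at $p$, {\it choosing it in $[V,V]$ if this is possible}. Then $(u,y)$ are local coordinates. The Hamiltonian functions of elements of $A$ have differentials proportional to $\dd u$, so they are functions of $u$. As $A$ is an ideal, this applies to $\{u,h\}$ for every $h\in H$. In particular $\{u,y\}=\varphi(u)\neq0$.

Put $x=\int\dd u/\varphi(u)$, with $x(p)=0$. Then $\{x,y\}=1$, and in the coordinates $(x,y)$ the derivative $h_y=\{x,h\}=\{u,h\}/\varphi(u)$ depends only on $x$. So every $h\in H$ has the form
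$$
h=a(x)y+b(x).
$$
Let $L$ be the space of the coefficients $a$ that occur, and let $M\subset H$ consist of the elements with $a=0$. We have $1\in L$ and $1,u\in M$. For $m\in M$,
$$
\{h,y\}=a'y+b',\qquad\{m,h\}=am' .
$$
Hence $L$ and $M$ are stable under $\dd/\dd x$, and $am'\in M$ for all $a\in L$ and $m\in M$. Being finite-dimensional, $L$ and $M$ consist of solutions of linear equations with constant coefficients. Their elements are therefore analytic.

If $L=\langle1\rangle$, then $H=\langle y\rangle\oplus M$. This is I$_{14A}$ or I$_{14B}$, with $E=\{m'\mid m\in M\}$.

Suppose that $L\neq\langle1\rangle$. Choose a non-zero $m\in M$ whose order of vanishing $n$ at $x=0$ is as large as possible. Such an $m$ exists because $\dim M<\infty$, and $n\geq1$ because $u-u(p)\in M$. If $a\in L$ vanishes at $0$ to order $k\geq1$, then $am'\in M$ vanishes to order $k+n-1$, which forces $k=1$. Therefore
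$$
L=\langle1,a\rangle,\qquad a(0)=0,\qquad a'(0)=1 .
$$

The coefficient of $y$ in $\{a_1y+b_1,a_2y+b_2\}$ is $a_1'a_2-a_1a_2'$. So the $\px$-components of the elements of $[V,V]$ are exactly the constant multiples of $a'$. Since $a'(0)\neq0$, the choice $X_y\in[V,V]$ was possible. But $X_y=\px$, so $a'$ is constant and $a=x$.

Now $xm'-nm\in M$ vanishes to order greater than $n$, so it is zero, and $m$ is a multiple of $x^n$. Differentiating, we see that $M$ contains $1,x,\dots,x^n$. By the maximality of $n$, each element of $M$ then equals its Taylor polynomial of degree $n$. Thus
$$
H=\langle1,x,\dots,x^n,\ y,\ xy+b(x)\rangle
$$
for some $b$. From $\{xy+b,y\}=y+b'$ we get $b'\in M$, so we may take $b=cx^{n+1}$ with $c\in\R$. The function $\tilde y=y+cx^n$ satisfies $\{x,\tilde y\}=1$, and
$$
H=\langle1,x,\dots,x^n,\ \tilde y,\ x\tilde y\rangle .
$$
This is I$_8$ if $n=1$, and I$_{16}$ with $r=n-1$ if $n\geq2$.
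\end{proof}

\subsection{An abelian ideal of rank two: P$_1$ and P$_5$}

\begin{proposition}\label{ideal2}
If $V$ has an abelian ideal $A$ of rank two and no ideal of rank one, then it is locally diffeomorphic to {\rm P}$_1$ or {\rm P}$_5$.
\end{proposition}
\begin{proof}
Take $X_x,X_y\in A$ independent at $p$. They commute, so $\{x,y\}$ is a non-zero constant, which we scale to $1$. For $h\in H$, the derivatives $h_x=\{h,y\}$ and $h_y=\{x,h\}$ are Hamiltonian functions of elements of $A$. In the same way, the second derivatives of $h$ are Hamiltonian functions of elements of $[A,A]=0$, so they are constant. Hence $V=\mathfrak k\ltimes\langle\px,\py\rangle$, where $\mathfrak k\subset\mathfrak{sl}(2)$ consists of linear vector fields.

No line of $\R^2$ is invariant under $\mathfrak k$, because the translations along it would form an ideal of rank one. In particular $\mathfrak k\neq0$. Also $\dim\mathfrak k\neq2$. Indeed, commuting matrices of $\mathfrak{sl}(2)$ are proportional, so a two-dimensional subalgebra has a basis with $[P,Q]=Q$. Then ${\rm tr}\,Q^2={\rm tr}([P,Q]Q)=0$, so $Q$ is nilpotent and $\ker Q$ is an invariant line.

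If $\dim\mathfrak k=1$, its generator has no real eigenvalue, and a linear change of coordinates makes it a multiple of $y\px-x\py$. This is P$_1$. If $\dim\mathfrak k=3$, we obtain P$_5$.
\end{proof}

\subsection{No abelian ideal: P$_2$, P$_3$, I$_4$ and I$_5$}

\begin{proposition}\label{simple}
If $V$ is semisimple, then it is locally diffeomorphic to exactly one of {\rm P}$_2$, {\rm P}$_3$, {\rm I}$_4$ and {\rm I}$_5$.
\end{proposition}
\begin{proof}
By Lemma \ref{three} and (S2), $V$ is isomorphic to $\mathfrak{so}(3)$ or $\mathfrak{sl}(2)$. In both cases the bracket $\Lambda^2V\to V$ is bijective. Using the Killing form $\kappa$, we can therefore define $\mu:U\to V$ by
\begin{equation}\label{mu}
\kappa(\mu,[X,Y])=-\omega(X,Y),\qquad X,Y\in V .
\end{equation}
By \eqref{key}, $\kappa(\mu,X)$ is a Hamiltonian function of $X$ for every $X\in V$. As $V$ has rank two, $\mu$ is an immersion. Moreover,
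$$
\kappa(\dd\mu(Y),X)=\omega(X,Y)=\kappa([\mu,Y],X),\qquad\text{so}\qquad\dd\mu(Y)=[\mu,Y].
$$
It follows that $\kappa(\mu,\mu)$ is constant. Also $z_0=\mu(p)$ is non-zero, by \eqref{mu}.

Thus $\mu$ identifies a neighbourhood of $p$ with a neighbourhood of $z_0$ in the quadric $\kappa(z,z)=\kappa(z_0,z_0)$, and it carries $V$ to the space of linear vector fields $z\mapsto[z,Y]$. This space is preserved by dilations and by automorphisms of $V$. Hence the germ of $V$ at $p$ is determined by the isomorphism class of the pair $(V,\langle z_0\rangle)$. The converse holds as well, because $\langle z_0\rangle$ is the isotropy algebra at $p$: this algebra is one-dimensional, and it contains $z_0$ since $\dd\mu_p(z_0)=[z_0,z_0]=0$.

In $\mathfrak{so}(3)$ all lines are conjugate, so $V$ is locally diffeomorphic to P$_3$. In $\mathfrak{sl}(2)$ the real Jordan form gives three classes of lines, according to whether the eigenvalues of $z_0$ are imaginary, real and non-zero, or zero. The linear part at $p$ of the vector field $z_0$ is the map induced by $-{\rm ad}\,z_0$ on $V/\langle z_0\rangle$, so its eigenvalues are of the same type. At the point $(0,1)$, the isotropy algebras of P$_2$, I$_4$ and I$_5$ are spanned by $X_1+X_3$, $X_3-X_2$ and $X_3$, respectively. Their linear parts have eigenvalues $\pm2{\rm i}$, $\pm1$ and $0$. So these three models realise the three classes.
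\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

For 1), it remains to separate the classes. Only I$_1$ and I$_{12}$ have rank one, and their dimensions differ. The four simple classes were separated in Proposition \ref{simple}. Of the other six, only P$_5$ is not solvable. For the remaining five, consider the eigenvalues of the linear parts of the fields that vanish at the base point.
\begin{itemize}
\item For P$_1$, some are not real.
\item For I$_8$ and I$_{16}$, all are real and some are non-zero. These two classes differ in dimension.
\item For I$_{14A}$ and I$_{14B}$, all are zero. The centre is trivial for I$_{14A}$ and contains $\py$ for I$_{14B}$.
\end{itemize}

For 2), the invariant forms in rank one were found in Subsection \ref{rk1}. The other ten classes have rank two on their domains, so Lemma \ref{rank}(c) applies. (If all the $\eta_j$ vanished at one point, so would all their derivatives, which is impossible.)

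For 3), we may use the forms of the table, by 2), since a constant factor in $\omega$ does not change $H$ up to isomorphism. We apply Proposition \ref{LH}. In P$_1$, P$_5$, I$_8$, I$_{14B}$ and I$_{16}$ we have $x,y\in H$. So $1\in\{H,H\}$, and $H=\overline V$ is the only Lie--Hamilton algebra. In the other classes $\langle1\rangle$ has a complementary subalgebra:
\begin{itemize}
\item in I$_1$ and I$_{12}$, because $H$ is abelian;
\item in the four simple classes, the functions $\kappa(\mu,X)$ form one, by \eqref{mu};
\item in I$_{14A}$, the space $\langle y\rangle\oplus E$ is one, because $\dd/\dd x$ is bijective on $E$.
\end{itemize}
For these classes the Lie--Hamilton algebras are $V$ and $V\oplus\R$. \qed

\section{Application to Milne--Pinney equations}\label{appl}

The proof also tells us how to recognise a class. Written as a first-order system, the equation $\ddot x=-k(t)x+c/x^3$ takes values in the algebra $V\simeq\mathfrak{sl}(2)$ generated by $x\py$ and $y\px+cx^{-3}\py$. This algebra preserves $\dd x\wedge\dd y$ and has rank two on the half-plane $x>0$. Its element
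$$
y\px+c(x^{-3}-x)\py
$$
vanishes at $(1,0)$, where the eigenvalues of its linear part satisfy $\lambda^2=-4c$. By the proof of Proposition \ref{simple}, the class is P$_2$ for $c>0$, I$_4$ for $c<0$ and I$_5$ for $c=0$. It is the same at every point of the half-plane, because $\kappa(\mu,\mu)$ is constant. This recovers a result of \cite[Section 7]{BBHLS} without solving any differential equation.

\section{Discussion}\label{disc}

We have obtained the twelve classes, their symplectic forms and their Lie--Hamilton algebras without meeting any non-Hamiltonian algebra. The symplectic form shortens the argument in two places. An ideal of rank one forces every Hamiltonian function to be affine in $y$, which leaves a problem in one variable. And no non-zero element of $V\otimes\C$ can commute with a copy of $\mathfrak{sl}(2,\C)$, which disposes of all semisimple algebras of dimension greater than three at once.

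No analyticity was assumed. If the vector fields and the bivector are analytic, then so are all the changes of coordinates above. Like the theorem of \cite{BBHLS}, our argument concerns generic points only, and it gives no normal forms where the rank drops.

\end{document}
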